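\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathpartir,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\HFL}{\lambda_{\mathrm{HFL}}}
\newcommand{\Prop}{\mathbf{Prop}}
\newcommand{\fix}{\mathbf{fix}\,}
\newcommand{\op}{\mathbf{op}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dG}{\dot{\Gamma}}
\newcommand{\ds}{\dot{\sigma}}
\newcommand{\dt}{\dot{\tau}}
\newcommand{\dr}{\dot{\rho}}

\title{Elementary Soundness of Dependent Refinement Types for\\
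Higher-Order Fixed Point Logic via Global Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Refinement types can certify quantitative bounds for higher-order probabilistic
programs once the programs are translated into a higher-order fixed point logic.
Kura and Unno designed such a type system and proved it sound in every model of
the logic, by interpreting derivations in a lifted comprehension category.
We give an elementary proof of the same theorem, for the same rules and the same
models. We read a refinement type as a set of global points that depends on an
environment but not on the refinements in the context. Weakening and substitution
then form a single lemma without side conditions, and each typing rule is checked
by a membership test. For fixed points, one inequality replaces the calculations
with the strength of the lifting monad. No fibrations are used, and the model need
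not be well-pointed.
\end{abstract}

\section{Introduction}

\emph{Higher-order fixed point logic} is a common target for verification problems
about probabilistic programs. A continuation-passing translation turns a program
into a term of the logic $\HFL$ that denotes its expected cost, its weakest
pre-expectation, or a related quantity \cite{ABD21,Kura23}. Kura and Unno
\cite{KU24} gave a dependent refinement type system that proves bounds on such
terms automatically. Their method rests on a soundness theorem that holds in a
whole class of categorical models, including the $\omega$-quasi-Borel spaces needed
for continuous distributions.

Their proof first builds a model of dependent type theory, using the lifting
construction for comprehension categories in \cite{Kura21}. For each typing rule,
it then assembles a morphism in this model and calculates that the morphism lies
over the denotation of the term.

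In this paper, we prove the theorem at full generality without building that model.
The proof is a unary logical relation, a standard method whose earlier uses we
discuss in Section~\ref{sec:related}. It consists of four short lemmas and one
induction on derivations. From \cite{KU24} we take only the definitions needed to
state the theorem.

\subsection{Refinement Types as Sets of Points}

Although the models are abstract categories, the theorem only speaks about
\emph{points}, that is, morphisms $1 \to X$. We therefore assign to a refinement
type $\ds$ and an environment $\gamma$ a set of points $V(\ds,\gamma)$. This set
is defined whether or not $\gamma$ satisfies the refinements in the context. As a
result, substitution in a type only changes the environment, and changing the
refinement of a variable requires no argument at all. Fixed points are handled one
argument at a time.

\begin{example}[coin flipping, adapted from \cite{KU24}]
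Interpret $\Prop$ by $[0,\infty]$ and consider
\[
\fix f.\,\lambda k.\ \tfrac12\,(1+f\,k)+\tfrac12\,k\,()
\quad:\quad
(k : 1 \to \{v:\Prop \mid v\le 0\}) \to \{v:\Prop \mid v \le 1\}.
\]
Choose an argument $k$ with $k\,()=0$. At $k$, the approximants of the fixed point
take the values $1-2^{-n}$. These lie in $[0,1]$, which contains $0$ and is closed
under suprema of chains, so their limit lies in $[0,1]$ too. The general proof
follows this pattern. \qed
\end{example}

\subsection{Summary of Contributions}

\begin{itemize}
\item We prove the soundness theorem of \cite[Section~4.3]{KU24} for all
  $\HFL$-models, without fibrations, comprehension categories, Beck--Chevalley
  conditions or the results of \cite{Kura21}.
\item We replace the six weakening and substitution lemmas of
  \cite[Appendix~C]{KU24} by Lemma~\ref{lem:subst}. It needs no simultaneous
  induction with contexts, and no hypothesis that the substituted terms satisfy
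  their refinements.
\item We replace the three auxiliary lemmas for the fixed-point rule by
  Lemma~\ref{lem:chain}. It uses neither the strength of the lifting monad nor any
  description of the algebra structure on a function space.
\end{itemize}

\subsection{Organization of the Paper}

Sections~\ref{sec:hfl} and~\ref{sec:refinement} recall the definitions and state the
theorem. The whole proof is in Section~\ref{sec:proof}. Section~\ref{sec:related}
compares it with earlier work, and Section~\ref{sec:conclusion} concludes.

\section{The Fixed Point Logic}\label{sec:hfl}

The definitions in this section are those of \cite[Section~2 and Appendix~A]{KU24}.

\subsection{Syntax}

Fix a set of base types $b$ and a set of basic operators $\op$, each with an
argument type and a result type. Simple types and terms are given by
\begin{align*}
\sigma,\tau &::= \Prop \mid b \mid 1 \mid 0 \mid \sigma\times\tau \mid \sigma+\tau
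  \mid \sigma\to\Prop,\\
M,N &::= x \mid \op\,M \mid () \mid (M,N) \mid \pi_i M \mid \iota_i M \mid \delta(M)
  \mid \delta(M,x_1.N_1,x_2.N_2)\\
 &\qquad \mid \lambda x.M \mid M\,N \mid \fix f.M .
\end{align*}
The two forms of $\delta$ eliminate $0$ and $\sigma+\tau$. Simple typing
$\Gamma\vdash M:\sigma$ is as usual, and $\fix f.M$ has type $\sigma\to\Prop$ when
$M$ has this type under the assumption $f:\sigma\to\Prop$. We leave implicit the
annotations that determine the simple type of each subterm, and we always choose
bound variables fresh.

\subsection{Denotational Semantics}

A \emph{$\HFL$-model} is a bicartesian closed category $\mathbb{C}$, enriched in
$\omega$cpos and with a strong lifting monad $T$ whose unit we call $\eta$. It
comes with an object $\sem{b}$ for each base type, an object
$\Omega=\sem{\Prop}$, and a morphism $\sem{\op}$ for each basic operator. The
other types are interpreted by the bicartesian closed structure, and contexts by
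$\sem{\cdot}=1$ and $\sem{\Gamma,x:\sigma}=\sem{\Gamma}\times\sem{\sigma}$.

Write $\pt X=\mathbb{C}(1,X)$ for the set of points of $X$, and $h(a)$ for
$h\circ a$. By enrichment, $\pt X$ is an $\omega$cpo and \emph{every morphism acts
continuously on points}. Each point of $X\times Y$ is uniquely a pair $(a,c)$ of
points. For $g\in\pt(X\Rightarrow Y)$ and $a\in\pt X$, let $g\cdot a=\ev(g,a)$.
The map $g\mapsto g\cdot a$ is continuous, being the action of the morphism
$\ev\circ\langle\id,a\circ{!}\rangle$.

In a model, $\Omega$ has a least point $\bot$, and each $TX$ has a least point
$\bot_{TX}$. The object $\Omega$, and with it each $X\Rightarrow\Omega$, is an
Eilenberg--Moore $T$-algebra. Fixed points are interpreted by the parameterised
uniform fixed-point operator on $T$-algebras that extends Kleene iteration on free
algebras (see \cite{SP00,HK02} for such operators). It sends $h:I\times A\to A$ to
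$h^\dagger:I\to A$. When $I=1$, we identify $1\times A$ with $A$. We use three of
its defining properties.
\begin{itemize}
\item[(F1)] \emph{Naturality:} $(h\circ(u\times\id))^\dagger=h^\dagger\circ u$ for
  $u:J\to I$.
\item[(F2)] \emph{Uniformity:} if $G:B\to B$ and $F:A\to A$, and $e:B\to A$ is an
  algebra homomorphism with $e\circ G=F\circ e$, then $F^\dagger=e(G^\dagger)$.
\item[(F3)] \emph{Free algebras:} $G^\dagger=\sup_n G^n(\bot_{TX})$ for
  $G:TX\to TX$.
\end{itemize}

A term $\Gamma\vdash M:\sigma$ denotes a morphism
$\sem{M}:\sem{\Gamma}\to\sem{\sigma}$. Variables denote projections, and
\begin{gather*}
\sem{\op\,M}=\sem{\op}\circ\sem{M},\qquad \sem{()}={!},\qquad
\sem{(M,N)}=\langle\sem{M},\sem{N}\rangle,\qquad
\sem{\pi_iM}=\pi_i\circ\sem{M},\\
\sem{\iota_iM}=\iota_i\circ\sem{M},\qquad \sem{\delta(M)}={?}\circ\sem{M},\\
\sem{\delta(M,x_1.N_1,x_2.N_2)}=[\sem{N_1},\sem{N_2}]\circ d\circ
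  \langle\id,\sem{M}\rangle,\\
\sem{\lambda x.M}=\Lambda\sem{M},\qquad
\sem{M\,N}=\ev\circ\langle\sem{M},\sem{N}\rangle,\qquad
\sem{\fix f.M}=\sem{M}^\dagger .
\end{gather*}
Here $!$ and $?$ are the maps to $1$ and from $0$, $\Lambda$ is currying, and
$d=[\id\times\iota_1,\id\times\iota_2]^{-1}$.

An \emph{environment} for $\Gamma$ is a point $\gamma$ of $\sem{\Gamma}$. We write
$\sem{M}\gamma$ for $\sem{M}(\gamma)$. From
$\ev\circ(\Lambda h\times\id)=h$ and $d\circ(\id\times\iota_i)=\iota_i$, we get
\begin{align}
\sem{\lambda x.M}\gamma\cdot a&=\sem{M}(\gamma,a),\label{eq:beta-fun}\\
\sem{\delta(M,x_1.N_1,x_2.N_2)}\gamma&=\sem{N_i}(\gamma,a)
  \qquad\text{if }\sem{M}\gamma=\iota_i(a).\label{eq:beta-sum}
\end{align}

\section{The Refinement Type System}\label{sec:refinement}

The definitions in this section are those of
\cite[Section~4 and Appendices~B and~C]{KU24}.

\subsection{Formulas}

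Formulas are built from atoms $\mathbf{ap}(M)$ using $\top$, $\bot$, $\land$,
$\lor$ and $\Rightarrow$. Each atomic predicate $\mathbf{ap}$ is interpreted by a
set $\sem{\mathbf{ap}}$ of points of its argument type. In particular, $=_b$ is
interpreted by the diagonal. We put $\gamma\models\mathbf{ap}(M)$ if
$\sem{M}\gamma\in\sem{\mathbf{ap}}$, and read the connectives classically.

A subset of $\pt\,\Omega$ is \emph{admissible} if it contains $\bot$ and is closed
under suprema of $\omega$-chains. A formula $\phi$ over $\Gamma,v:\Prop$ is
\emph{admissible at $v$} if $\{p\mid(\gamma,p)\models\phi\}$ is admissible for every
environment $\gamma$ for $\Gamma$.

\subsection{Refinement Types}

Refinement types are given by the following grammar, where $\beta$ is $1$, $\Prop$
or a base type.
\[
\ds,\dt ::= \{v:\beta\mid\phi\} \mid 0 \mid \ds+\dt \mid (x:\ds)\times\dt
  \mid (x:\ds)\to\{v:\Prop\mid\phi\}
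\]
When we write $(x:\ds)\to\dt$, the type $\dt$ is understood to refine $\Prop$.
Erasing formulas turns a type $\ds$ and a context $\dG$ into a simple type $|\ds|$
and a simple context $|\dG|$. Types and contexts are \emph{well-formed} if their
formulas are simply typed in the variables in scope.

A context $\dG$ determines a set $\sem{\dG}_2$ of environments for $|\dG|$. For the
empty context this is $\pt\,1$. The other cases are as follows; they are the explicit
clauses of \cite[Appendix~B]{KU24}.
\begin{align*}
(\gamma,a)\in\sem{\dG,y:\{v:\beta\mid\phi\}}_2
  &\iff \gamma\in\sem{\dG}_2\text{ and }(\gamma,a)\models\phi,\\
(\gamma,a)\in\sem{\dG,y:0}_2 &\iff \text{false},\\
(\gamma,c)\in\sem{\dG,y:\ds_1+\ds_2}_2
  &\iff c=\iota_i(a)\text{ for some $i,a$ with }(\gamma,a)\in\sem{\dG,y:\ds_i}_2,\\
(\gamma,(a,c))\in\sem{\dG,y:(x:\ds)\times\dt}_2
  &\iff ((\gamma,a),c)\in\sem{\dG,x:\ds,y:\dt}_2,\\
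(\gamma,g)\in\sem{\dG,y:(x:\ds)\to\dt}_2
  &\iff \gamma\in\sem{\dG}_2\text{ and }
    ((\gamma,a),g\cdot a)\in\sem{\dG,x:\ds,y:\dt}_2\\
  &\qquad\quad\text{for all $a$ with }(\gamma,a)\in\sem{\dG,x:\ds}_2 .
\end{align*}

\subsection{Typing Rules}

Fig.~\ref{fig:rules} lists the subtyping and typing rules. As in \cite{KU24}, all
contexts and types in a derivation are well-formed, and we omit the premises that
say so. Subtypes have the same erasure, so a typing derivation erases to a simple
one.

\begin{figure}[t]
\small
\begin{mathpar}
\inferrule[Sub-Refl]{ }{\dG\vdash\ds<:\ds}
\and
\inferrule[Sub-Trans]{\dG\vdash\ds_1<:\ds_2\\ \dG\vdash\ds_2<:\ds_3}
  {\dG\vdash\ds_1<:\ds_3}
\and
\inferrule[Sub-Sum]{\dG\vdash\ds_1<:\ds_2\\ \dG\vdash\dt_1<:\dt_2}
  {\dG\vdash\ds_1+\dt_1<:\ds_2+\dt_2}
\and
\inferrule[Sub-Refine]{\forall\gamma\in\sem{\dG}_2.\ \forall a.\
  (\gamma,a)\models\phi\Rightarrow\psi}
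  {\dG\vdash\{v:\beta\mid\phi\}<:\{v:\beta\mid\psi\}}
\and
\inferrule[Sub-DPair]{\dG\vdash\ds_1<:\ds_2\\ \dG,x:\ds_1\vdash\dt_1<:\dt_2}
  {\dG\vdash(x:\ds_1)\times\dt_1<:(x:\ds_2)\times\dt_2}
\and
\inferrule[Sub-DFun]{\dG\vdash\ds_2<:\ds_1\\ \dG,x:\ds_2\vdash\dt_1<:\dt_2}
  {\dG\vdash(x:\ds_1)\to\dt_1<:(x:\ds_2)\to\dt_2}
\end{mathpar}
\hrule
\begin{mathpar}
\inferrule[R-Var]{(x:\ds)\in\dG}{\dG\vdash x:\ds}
\and
\inferrule[R-VarRefine]{(x:\{v:b\mid\phi\})\in\dG}{\dG\vdash x:\{v:b\mid v=_b x\}}
\and
\inferrule[R-Unit]{ }{\dG\vdash():\{v:1\mid\top\}}
\and
\inferrule[R-Sub]{\dG\vdash M:\ds\\ \dG\vdash\ds<:\dt}{\dG\vdash M:\dt}
\and
\inferrule[R-BasicOp]{\dG\vdash M:\ds\\ \op:|\ds|\to|\dt|\\
  \forall(\gamma,a)\in\sem{\dG,v:\ds}_2.\ (\gamma,\sem{\op}(a))\in\sem{\dG,v:\dt}_2}
  {\dG\vdash\op\,M:\dt}
\and
\inferrule[R-Abs]{\dG,x:\ds\vdash M:\dt}{\dG\vdash\lambda x.M:(x:\ds)\to\dt}
\and
\inferrule[R-App]{\dG\vdash M:(x:\ds)\to\dt\\ \dG\vdash N:\ds}
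  {\dG\vdash M\,N:\dt[N/x]}
\and
\inferrule[R-Pair]{\dG\vdash M:\ds\\ \dG\vdash N:\dt[M/x]}
  {\dG\vdash(M,N):(x:\ds)\times\dt}
\and
\inferrule[R-Fst]{\dG\vdash M:(x:\ds)\times\dt}{\dG\vdash\pi_1M:\ds}
\and
\inferrule[R-Snd]{\dG\vdash M:(x:\ds)\times\dt}{\dG\vdash\pi_2M:\dt[\pi_1M/x]}
\and
\inferrule[R-Inj]{\dG\vdash M:\ds_i}{\dG\vdash\iota_iM:\ds_1+\ds_2}
\and
\inferrule[R-Case0]{\dG\vdash M:0}{\dG\vdash\delta(M):\dt}
\and
\inferrule[R-Case2]{\dG\vdash M:\ds_1+\ds_2\\
  \dG,x_i:\ds_i\vdash N_i:\dt[\iota_ix_i/z]\ \ (i=1,2)}
  {\dG\vdash\delta(M,x_1.N_1,x_2.N_2):\dt[M/z]}
\and
\inferrule[R-Fix]{\dr=(x:\ds)\to\{v:\Prop\mid\phi\}\\ \dG,f:\dr\vdash M:\dr\\
  \phi\text{ is admissible at }v}{\dG\vdash\fix f.M:\dr}
\end{mathpar}
\caption{The rules of \cite{KU24}. In \textsc{R-Case2}, $\dt$ is a type over
$\dG,z:\ds_1+\ds_2$. In \textsc{R-Fix}, $\phi$ is a formula over
$|\dG|,x:|\ds|,v:\Prop$.}
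\label{fig:rules}
\end{figure}

\begin{theorem}[soundness; Kura and Unno]\label{thm:main}
In every $\HFL$-model, if $\dG\vdash M:\ds$ is derivable and
$\gamma\in\sem{\dG}_2$, then $(\gamma,\sem{M}\gamma)\in\sem{\dG,r:\ds}_2$.
\end{theorem}
\begin{proof}
Combine Proposition~\ref{prop:fundamental} with Lemma~\ref{lem:context}, both
proved in the next section.
\end{proof}

\section{Proof of Soundness}\label{sec:proof}

\subsection{Preparation}

\begin{definition}\label{def:V}
Let $\ds$ be well-formed over a \emph{simple} context $\Gamma$, and let $\gamma$ be
any environment for $\Gamma$. Define $V(\ds,\gamma)\subseteq\pt\sem{|\ds|}$ by
\begin{align*}
V(\{v:\beta\mid\phi\},\gamma)&=\{a\mid(\gamma,a)\models\phi\},\\
V(0,\gamma)&=\emptyset,\\
V(\ds_1+\ds_2,\gamma)&=\{\iota_i(a)\mid i\in\{1,2\},\ a\in V(\ds_i,\gamma)\},\\
V((x:\ds)\times\dt,\gamma)&=\{(a,c)\mid a\in V(\ds,\gamma),\ c\in V(\dt,(\gamma,a))\},\\
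V((x:\ds)\to\dt,\gamma)&=\{g\mid g\cdot a\in V(\dt,(\gamma,a))
  \text{ for all }a\in V(\ds,\gamma)\}.
\end{align*}
\end{definition}

\begin{lemma}[contexts]\label{lem:context}
We have $(\gamma,a)\in\sem{\dG,y:\ds}_2$ if and only if $\gamma\in\sem{\dG}_2$ and
$a\in V(\ds,\gamma)$.
\end{lemma}
\begin{proof}
By induction on the type, for all $\dG$ at once. The cases $\{v:\beta\mid\phi\}$
and $0$ hold by definition, and the case of sums is immediate from the induction
hypothesis (IH). For $(x:\ds)\times\dt$ and $(x:\ds)\to\dt$, the IH for $\dt$ and
$\ds$ gives
\[
((\gamma,a),c)\in\sem{\dG,x:\ds,y:\dt}_2\iff
\gamma\in\sem{\dG}_2,\ \ a\in V(\ds,\gamma),\ \ c\in V(\dt,(\gamma,a)).
\]
This is the claim for pairs. For functions, both sides of the claim require
$\gamma\in\sem{\dG}_2$. Both then quantify over $a\in V(\ds,\gamma)$, by the IH for
$\ds$, and the display with $c=g\cdot a$ identifies their conditions on $g$.
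\end{proof}

A \emph{substitution} $\theta$ assigns a simply typed term
$\Delta\vdash\theta x:\sigma$ to each $(x:\sigma)\in\Gamma$. Let
$\sem{\theta}:\sem{\Delta}\to\sem{\Gamma}$ be the tuple of the morphisms
$\sem{\theta x}$.

\begin{lemma}[substitution]\label{lem:subst}
For a term $M$ and a type $\ds$ over $\Gamma$, and an environment $\xi$ for $\Delta$,
\[
\sem{M\theta}=\sem{M}\circ\sem{\theta}
\qquad\text{and}\qquad
V(\ds\theta,\xi)=V(\ds,\sem{\theta}\xi).
\]
\end{lemma}
\begin{proof}
The first equation is the textbook substitution lemma, with one more case for
$\mathbf{fix}$. Under a binder, $\theta$ is extended by $x\mapsto x$ to a
substitution $\theta'$. Suppose for now that every such extension satisfies
\begin{equation}\label{eq:lift}
\sem{\theta'}=\sem{\theta}\times\id .
\end{equation}
The equation then follows by induction on $M$. For variables it is the definition
of $\sem{\theta}$. The other clauses without binders plainly commute with
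precomposition by $u=\sem{\theta}$. The three clauses with binders do so by
$\Lambda(h\circ(u\times\id))=\Lambda h\circ u$, by
$d\circ(u\times\id)=((u\times\id)+(u\times\id))\circ d$, and by (F1).

If $\theta$ sends variables to variables, then so does $\theta'$, and
\eqref{eq:lift} is immediate. So the first equation holds for all such $\theta$.
In particular, adding an unused variable to the context of a term precomposes its
denotation with $\pi_1$. This gives \eqref{eq:lift}, and hence the first equation,
for arbitrary $\theta$.

Applied to atoms, the first equation shows that $\xi\models\phi\theta$ if and only
if $\sem{\theta}\xi\models\phi$. The second equation now follows by induction on
$\ds$. Indeed, each clause of Definition~\ref{def:V} uses its environment only in
formulas and in smaller types, possibly after extending it by a point $a$, and
$\sem{\theta'}(\xi,a)=(\sem{\theta}\xi,a)$ by \eqref{eq:lift}.
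\end{proof}

Two instances are used repeatedly. For $\ds$ and $N$ over $\Gamma$, and $\dt$ over
$\Gamma,x:\sigma$,
\begin{align}
V(\ds,(\gamma,a))&=V(\ds,\gamma),\tag{W}\label{eq:W}\\
V(\dt[N/x],\gamma)&=V(\dt,(\gamma,\sem{N}\gamma)).\tag{S}\label{eq:S}
\end{align}

\subsection{Subtyping Rules}

From now on we use Lemma~\ref{lem:context} silently in the following way. If
$\gamma\in\sem{\dG}_2$ and $a\in V(\ds,\gamma)$, then the IH for a premise with
context $\dG,x:\ds$ applies at $(\gamma,a)$.

\begin{lemma}[subtyping]\label{lem:sub}
If $\dG\vdash\ds<:\dt$ and $\gamma\in\sem{\dG}_2$, then
$V(\ds,\gamma)\subseteq V(\dt,\gamma)$.
\end{lemma}
\begin{proof}
By induction on the derivation. \textsc{Sub-Refl}, \textsc{Sub-Trans} and
\textsc{Sub-Sum} are immediate, and for \textsc{Sub-Refine} the premise is the claim.
\begin{itemize}
\item \textsc{Sub-DPair}: Let $(a,c)\in V((x:\ds_1)\times\dt_1,\gamma)$. By the IH,
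  $a\in V(\ds_1,\gamma)\subseteq V(\ds_2,\gamma)$ and
  $c\in V(\dt_1,(\gamma,a))\subseteq V(\dt_2,(\gamma,a))$.
\item \textsc{Sub-DFun}: Let $g\in V((x:\ds_1)\to\dt_1,\gamma)$ and
  $a\in V(\ds_2,\gamma)$. By the IH, $a\in V(\ds_1,\gamma)$, and so
  $g\cdot a\in V(\dt_1,(\gamma,a))\subseteq V(\dt_2,(\gamma,a))$.\qedhere
\end{itemize}
\end{proof}

\subsection{Fixed Points}

\begin{lemma}[approximation]\label{lem:chain}
Let $\Gamma\vdash\fix f.M:\sigma\to\Prop$, and let $\gamma$ be an environment for
$\Gamma$. There is a chain $g_0\le g_1\le\cdots$ of points of
$A=\sem{\sigma\to\Prop}$ such that
\[
g_0\cdot a=\bot\ \text{ for all }a,\qquad
g_{n+1}=\sem{M}(\gamma,g_n),\qquad
\sem{\fix f.M}\gamma=\sup_n g_n .
\]
\end{lemma}
\begin{proof}
Let $F=\sem{M}\circ\langle\gamma\circ{!},\id\rangle:A\to A$. Then
$F(g)=\sem{M}(\gamma,g)$, and $\sem{\fix f.M}\gamma=F^\dagger$ by (F1). The
structure map $\nu:TA\to A$ is an algebra homomorphism with $\nu\circ\eta=\id$, so
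$G=\eta\circ F\circ\nu$ satisfies $\nu\circ G=F\circ\nu$. Put
$g_n=\nu(G^n(\bot_{TA}))$. This is a chain with $g_{n+1}=F(g_n)$. By (F2), (F3) and
continuity, $F^\dagger=\nu(G^\dagger)=\sup_n g_n$.

Finally, let $\kappa=\Lambda(\bot\circ{!})\in\pt A$ be the constant function with
value $\bot$. Then
\[
g_0=\nu(\bot_{TA})\le\nu(\eta(\kappa))=\kappa,
\]
so $g_0\cdot a\le\kappa\cdot a=\bot$ for every $a$.
\end{proof}

\subsection{Typing Rules}

\begin{proposition}\label{prop:fundamental}
If $\dG\vdash M:\ds$ and $\gamma\in\sem{\dG}_2$, then
$\sem{M}\gamma\in V(\ds,\gamma)$.
\end{proposition}
\begin{proof}
By induction on the derivation. In each case, the letters are those of
Fig.~\ref{fig:rules}.
\begin{itemize}
\item \textsc{R-Var}: Let $\gamma'$ be the part of $\gamma$ that precedes $x$.
  Repeated use of Lemma~\ref{lem:context} gives $\sem{x}\gamma\in V(\ds,\gamma')$,
  and this set is $V(\ds,\gamma)$ by \eqref{eq:W}.
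\item \textsc{R-VarRefine}, \textsc{R-Unit}: We have
  $(\gamma,\sem{x}\gamma)\models v=_b x$, and $\top$ always holds.
\item \textsc{R-Sub}: Use the IH and Lemma~\ref{lem:sub}.
\item \textsc{R-BasicOp}: By Lemma~\ref{lem:context}, the last premise says that
  $\sem{\op}$ maps $V(\ds,\gamma)$ into $V(\dt,\gamma)$. Apply this to
  $\sem{M}\gamma$.
\item \textsc{R-Abs}: For $a\in V(\ds,\gamma)$, \eqref{eq:beta-fun} and the IH give
  $\sem{\lambda x.M}\gamma\cdot a=\sem{M}(\gamma,a)\in V(\dt,(\gamma,a))$.
\item \textsc{R-App}: By the IH and \eqref{eq:S},
  $\sem{M}\gamma\cdot\sem{N}\gamma\in V(\dt,(\gamma,\sem{N}\gamma))
  =V(\dt[N/x],\gamma)$.
\item \textsc{R-Pair}: By the IH and \eqref{eq:S}, $\sem{M}\gamma\in V(\ds,\gamma)$
  and $\sem{N}\gamma\in V(\dt,(\gamma,\sem{M}\gamma))$.
\item \textsc{R-Fst}, \textsc{R-Snd}: By the IH, $\sem{M}\gamma=(a,c)$ with
  $a\in V(\ds,\gamma)$ and $c\in V(\dt,(\gamma,a))$. As $a=\sem{\pi_1M}\gamma$, the
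  last set is $V(\dt[\pi_1M/x],\gamma)$ by \eqref{eq:S}.
\item \textsc{R-Inj}: Immediate from the IH.
\item \textsc{R-Case0}: The IH gives $\sem{M}\gamma\in\emptyset$, so there is no
  such $\gamma$.
\item \textsc{R-Case2}: By the IH, $\sem{M}\gamma=\iota_i(a)$ for some $i$ and some
  $a\in V(\ds_i,\gamma)$. By \eqref{eq:beta-sum}, the case expression has the value
  $\sem{N_i}(\gamma,a)$. The IH for $N_i$ and Lemma~\ref{lem:subst} place this
  value in
  \[
  V(\dt[\iota_ix_i/z],(\gamma,a))=V(\dt,(\gamma,\iota_i(a)))=V(\dt[M/z],\gamma).
  \]
\item \textsc{R-Fix}: Each set $\Phi_a=\{p\mid((\gamma,a),p)\models\phi\}$ is
  admissible, and
  \[
  V(\dr,\gamma)=\{g\mid g\cdot a\in\Phi_a\text{ for all }a\in V(\ds,\gamma)\}.
  \]
  Take the chain of Lemma~\ref{lem:chain}. We have $g_0\in V(\dr,\gamma)$ because
  $g_0\cdot a=\bot\in\Phi_a$. If $g_n\in V(\dr,\gamma)$, then the IH and
  \eqref{eq:W} give $g_{n+1}\in V(\dr,(\gamma,g_n))=V(\dr,\gamma)$. Thus, for each
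  $a\in V(\ds,\gamma)$, the chain $(g_n\cdot a)_n$ lies in $\Phi_a$. So does its
  supremum, which by continuity is
  $(\sup_n g_n)\cdot a=\sem{\fix f.M}\gamma\cdot a$.\qedhere
\end{itemize}
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. For closed terms, it yields
the form used in verification.

\begin{corollary}
If $\vdash M:\{v:\beta\mid\phi\}$ is derivable, then $\phi[M/v]$ holds in every
$\HFL$-model. \qed
\end{corollary}

\begin{remark}[points suffice]
In a general model, points need not separate morphisms, and a point of a coproduct
need not come from a summand. Both failures occur in
$\omega\mathbf{CPO}\times\omega\mathbf{CPO}$, and neither affects the proof. We never
infer an equality of morphisms from their action on points. In \textsc{R-Case2},
the summand is supplied by the IH.
\end{remark}

\section{Related Work}\label{sec:related}

\subsection{Fibrational Semantics of Refinement Types}

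The type system, its semantics and Theorem~\ref{thm:main} are due to Kura and Unno
\cite{KU24}, and theirs is the only earlier proof of the theorem that we know.
They already take predicates to be sets of points, and their main text sketches
the \textsc{R-Fix} case as an induction along Kleene iterates. Their full proof goes
through the construction of \cite{Kura21}. That route also produces a model of
dependent type theory, which ours does not. Related fibrational methods have since
been applied to dependent effects \cite{KGSU26}.

Working with sets also clarifies one step. The \textsc{Sub-DFun} case in
\cite[Appendix~C]{KU24} equates the meanings of $(x:\ds_1)\to\dt_1$ and
$(x:\ds_2)\to\dt_1$ when $\ds_2<:\ds_1$. These can differ: if $\ds_1$ is inhabited
while $\ds_2$ and $\dt_1$ are empty, then the first is empty and the second is not.
Only an inclusion is needed, and Lemma~\ref{lem:sub} proves it.

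\subsection{Logical Relations for Refinement Types}

Reading a refinement type as a subset of the meaning of its erasure is a standard
idea. The closest instance is the set-theoretic semantics of Ghalayini and
Krishnaswami \cite{GK23}, and Definition~\ref{def:V} is of the same kind. Aguirre
et al.\ \cite{ABGGS17} translate refinement types into predicates of higher-order
logic. Economou, Krishnaswami and Dunfield \cite{EKD23} give a domain-theoretic
semantics, and Ferrarini, Kavvos and Vazou \cite{FKV26} use partial equivalence
relations over a Scott domain. Each of these works treats a different calculus in
one concrete model, so none of them gives Theorem~\ref{thm:main}. Defining a logical
relation on the points of an arbitrary category is the idea behind sconing
\cite{MS93}.

\subsection{Fixed Point Induction}

The \textsc{R-Fix} case is Scott induction \cite{Scott93}. Avanzini, Barthe and
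Dal~Lago \cite{ABD21} used admissible predicates for expected costs in the logic
EHOL, from which \cite{KU24} adapted the rule. Passing from $F$ to
$\eta\circ F\circ\nu$ is the usual way to move a uniform fixed-point operator from
free algebras to all algebras (cf.\ \cite{HK02}). The proof in \cite{KU24} computes
the bottom element of a function space through the strength of $T$, whereas
Lemma~\ref{lem:chain} bounds it by a constant function.

\section{Conclusions and Future Work}\label{sec:conclusion}

We proved the soundness of Kura and Unno's type system in all $\HFL$-models by a
direct induction on sets of points. The categorical structure enters only through
the usual equations of the simply typed calculus and through
Lemma~\ref{lem:chain}. Admissibility is used in one case of the induction, and
there only for environments and arguments that satisfy their refinements.

A rule for lower bounds of least fixed points, which \cite{KU24} leaves open, would
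add one case to Proposition~\ref{prop:fundamental}. Finding such a rule is a natural
next step, as is mechanising the present proof.

\end{document}
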